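\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp asymptotics for the Lipschitz constant of the RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(n,t)$ be the largest number of cells by which the RSK shapes of two permutations in $S_n$ can differ when the permutations are $t$ adjacent transpositions apart. Bhatnagar and Linial proved an upper bound of order $\sqrt{nt\ln t}$ and a lower bound of order $\sqrt{nt}$. We close this gap and find the leading constant: uniformly for $1\le t\le n$,
\[
D(n,t)=\tfrac12\sqrt{nt\,\ln\min(t,n/t)}+O(\sqrt{nt}).
\]
For each fixed $t$ we determine $D(n,t)$ up to an additive constant, and for $t\ge n$ we show that $n-D(n,t)$ has order $n^2/t$.
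\end{abstract}

\section{Introduction}

The Robinson-Schensted-Knuth (RSK) correspondence attaches to every permutation $\pi\in S_n$ a Young diagram $\lambda(\pi)$ with $n$ cells. If two permutations are $t$ adjacent transpositions apart, how far apart can their diagrams be? Write $D(n,t)$ for the largest possible number of cells that belong to the first diagram and not to the second. Bhatnagar and Linial \cite{BL} raised this question and settled the case $t=1$ asymptotically, showing that $D(n,1)\sim\sqrt{n/2}$. For $2\le t=o(n)$ they proved\footnote{Implied constants are absolute, except that those in $O_t(\cdot)$ may depend on $t$.}
\[
(1-o(1))\sqrt{nt/2}\ \le\ D(n,t)\ \le\ O(\sqrt{nt\ln t}).
\]

We improve both bounds until they meet. Our main result, Theorem~\ref{thm:main}, is that for $1\le t\le n$,
\[
D(n,t)=\tfrac12\sqrt{nt\,\ln\min(t,n/t)}+O(\sqrt{nt}).
\]
This is an asymptotic formula whenever $t$ and $n/t$ tend to infinity. It shows that the factor $\sqrt{\ln t}$ is necessary for $t\le n^{1-\varepsilon}$, and that it is too large for $t=n^{1-o(1)}$. For fixed $t$ we prove the more precise statement $D(n,t)=\sqrt{nE_t/2}+O_t(1)$, with an explicit rational number $E_t$. For instance,
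\[
D(n,2)=2\sqrt{n/3}+O(1),\qquad D(n,3)=\tfrac32\sqrt n+O(1).
\]
Finally, we show that $n-D(n,t)=\Theta(n^2/t)$ for $n\le t\le\binom n2$.

The rest of this section fixes notation and describes earlier work. Section~\ref{sec:fixed} treats fixed $t$ and develops the two tools of the paper, an inequality for partial sums of rows and a construction based on flows in a grid. Section~\ref{sec:general} applies them to general $t$. Section~\ref{sec:conclusions} lists some open problems.

\subsection{Notation and Preliminaries}

We identify a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$, padded with zeros, with its {\em diagram}, the set of cells $(i,j)$ with $1\le j\le\nu_i$. Its size is $|\nu|$. For integers $k,\ell\ge0$ let
\begin{equation}\label{eq:c-rho}
c_k(\nu)=\sum_{i\le k}\nu_i,\qquad
\rho_\ell(\nu)=\sum_i\max(\nu_i-\ell,0)=\max_{p\ge0}\,\bigl(c_p(\nu)-p\ell\bigr).
\end{equation}
Thus $c_k$ counts the cells in the first $k$ rows, and $\rho_\ell$ counts the cells to the right of column $\ell$. The distance between two diagrams of size $n$ is
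\[
\Delta(\lambda,\mu)=\frac12\sum_i|\lambda_i-\mu_i|=n-|\lambda\cap\mu|.
\]

The distance $d(\pi,\tau)$ between $\pi,\tau\in S_n$ is the least number of left-multiplications by adjacent transpositions that turn $\pi$ into $\tau$. It equals the number of {\em discordant} pairs, that is, pairs of positions on which one of the two permutations increases and the other decreases. For $1\le t\le\binom n2$ we put
\[
D(n,t)=\max\{\Delta(\lambda(\pi),\lambda(\tau)):\ \pi,\tau\in S_n,\ d(\pi,\tau)=t\}.
\]
The Lipschitz constant $L(n,t)$ of \cite{BL} is $D(n,t)/t$. Whenever a pair $\pi,\tau$ is under discussion, we write
\[
\lambda=\lambda(\pi),\qquad\mu=\lambda(\tau),\qquad\Delta=\Delta(\lambda,\mu),\qquad f(k)=c_k(\lambda)-c_k(\mu).
\]
Note that $2\Delta=\sum_k|f(k)-f(k-1)|$ is the total variation of $f$.

\subsection{The RSK Correspondence}

The RSK correspondence is a bijection from $S_n$ to the pairs of standard Young tableaux of size $n$ with a common shape; see \cite[Chapter 7]{Sta}. That shape is $\lambda(\pi)$. In particular, every diagram is the shape of some permutation. The only other fact we need is the following. Call a set of positions a {\em chain} of $\pi$ if $\pi$ is increasing on it.

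\begin{theorem}[Greene \cite{Gre}]\label{thm:greene}
For every $k\ge0$, the maximum size of a union of $k$ chains of $\pi$ is $c_k(\lambda(\pi))$.
\end{theorem}

The {\em shape of $\pi$ on} a set $S$ of positions is the shape of the permutation that is order-isomorphic to the restriction of $\pi$ to $S$. The {\em direct sum} $\pi\oplus\sigma$ consists of $\pi$ followed by a copy of $\sigma$ on larger values. By Greene's theorem,
\begin{equation}\label{eq:sum}
\lambda(\pi\oplus\sigma)_i=\lambda(\pi)_i+\lambda(\sigma)_i.
\end{equation}
Hence appending fixed points to both $\pi$ and $\tau$ changes neither $d(\pi,\tau)$ nor $\Delta$.

\subsection{Motivation and Related Work}

Greene's theorem makes it easy to see that one transposition has a bounded effect on each partial sum $c_k$. This is useful in the study of random permutations, see for example \cite[Lemma 19]{Kam}. The difficulty in estimating $\Delta$ is that the difference $f$ of the partial sums can oscillate many times.

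The closest earlier work is \cite{BL}, and we know of no later improvement of its bounds. Bhatnagar and Linial cut the symmetric difference of $\lambda$ and $\mu$ into blocks of at most $t$ cells, and observe that every two blocks determine a rectangle in $\lambda\cap\mu$. We use both ideas, as well as their device of taking direct sums. They also found that the logarithm arises from blocks whose side lengths form geometric progressions, and asked whether their extremal diagrams come from permutations at distance $t$. With one block at each scale these diagrams have $n=\Theta(t\ln t)$ and $\Delta=\Theta(n)$, and our upper bound rules them out for large $t$. Our construction shows that the logarithm is nevertheless attained when each scale is repeated many times. Theorem~\ref{thm:large} answers, up to a constant factor, their further question of how large $t$ must be for $\Delta\ge\alpha n$ when $\alpha$ is near $1$.

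The construction draws on network flows. The use of minimum cost flows and potentials to compute unions of chains is due to Frank \cite{Fra}; see also the survey \cite{BF}. Lemma~\ref{lem:certificate} is an instance of the standard optimality criterion for such flows, and it can be read as saying that the border of a diagram is the characteristic of a monotone resistor in the sense of Minty \cite{Min}. Driving flow back and forth through the middle of a bridge is familiar from Zadeh's bad examples for flow algorithms \cite{Zad}. What we add is a way of rewiring the same $t$ transpositions so that they act at every scale.

\section{Exact Bounds on the Lipschitz Constant for Fixed $t$}
\label{sec:fixed}

Consider the finitely many points
\begin{equation}\label{eq:points}
\left(\frac ab,\ \frac{\min(ab,t)}{b}\right),\qquad a,b\in\{1,\dots,t\}.
\end{equation}
Let $\varphi_t$ be the least nondecreasing concave function on $[0,\infty)$ with $\varphi_t(0)=0$ whose graph passes through or above all of them. It is piecewise linear, each of its corners in $(0,\infty)$ is one of the points \eqref{eq:points}, and it is constant on $[t,\infty)$. Define
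\[
E_t=\int_0^\infty\varphi_t'(z)^2\,dz.
\]
For $t\le3$ the corners are $(1/t,1)$ and $(t,t)$, which gives $E_1=1$, $E_2=8/3$ and $E_3=9/2$.

\begin{theorem}\label{thm:fixed}
For every fixed $t\ge1$, we have $D(n,t)=\sqrt{nE_t/2}+O_t(1)$.
\end{theorem}

\subsection{Upper Bounds}

It is shown in \cite{BL} that any two values of $f$ differ by at most $t$. We begin with a refinement which takes into account where in the diagram the values are taken. Its full strength is needed in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:local}
Let $d(\pi,\tau)=t$. There are four diagrams $\nu^1,\dots,\nu^4$ of total size at most $t$ with the following property. Put $C(k)=\sum_{m=1}^4c_k(\nu^m)$ and $R(\ell)=\sum_{m=1}^4\rho_\ell(\nu^m)$. If $0\le k\le k'$ and $\ell\ge\max(\lambda_{k+1},\mu_{k+1})$, then
\[
|f(k')-f(k)|\le C(k')-R(\ell).
\]
\end{lemma}

\begin{proof}
The discordant pairs form a graph with $t$ edges. As long as it has a vertex of degree at least two, delete such a vertex. Let $Z$ be the set of deleted vertices. The remaining edges form a matching of size at most $t-2|Z|$. Choose one end of each of them, and put it in $X$ if $\pi$ increases on that edge and in $Y$ if $\tau$ does. Neither $X$ nor $Y$ contains a discordant pair. Let $\nu^1$ and $\nu^2$ be the shapes of $\pi$ and $\tau$ on $Z$, let $\nu^3$ be their common shape on $X$, and let $\nu^4$ be their common shape on $Y$. The total size is $2|Z|+|X|+|Y|\le t$.

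Let $j\in\{k,k'\}$, and let $K$ be a union of $j$ chains of $\pi$ with $|K|=c_j(\lambda)$. Every discordant pair on which $\pi$ increases meets $Z\cup X$. So $K\setminus(Z\cup X)$ is a union of $j$ chains of $\tau$, and it has at least $c_j(\lambda)-c_j(\nu^1)-c_j(\nu^3)$ elements. Add to it a largest union of $p$ chains of $\tau$ inside $Z$ and a largest union of $p'$ chains of $\tau$ inside $X$. By Greene's theorem,
\begin{align*}
c_j(\lambda)-c_j(\nu^1)-c_j(\nu^3)+c_p(\nu^2)+c_{p'}(\nu^3)
&\le c_{j+p+p'}(\mu)\\
&\le c_j(\mu)+(p+p')\ell.
\end{align*}
Choosing $p$ and $p'$ optimally in \eqref{eq:c-rho} and using $j\le k'$, we get
\[
f(j)\le c_{k'}(\nu^1)+c_{k'}(\nu^3)-\rho_\ell(\nu^2)-\rho_\ell(\nu^3).
\]
Exchanging the roles of $\pi$ and $\tau$ gives
\[
-f(j)\le c_{k'}(\nu^2)+c_{k'}(\nu^4)-\rho_\ell(\nu^1)-\rho_\ell(\nu^4).
\]
Now add the first inequality for one of $k,k'$ to the second for the other.
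\end{proof}

Let $W=\lambda\cap\mu$. The symmetric difference of $\lambda$ and $\mu$ is the skew diagram $(\lambda\cup\mu)\setminus W$. We call its connected components {\em blocks}, two cells being adjacent if they share a side, and number them $B_1,B_2,\dots$ from the top right to the bottom left. Each block lies in $\lambda\setminus\mu$ or in $\mu\setminus\lambda$, and different blocks share no row and no column. Suppose that $B_s$ has $A_s$ cells and occupies
\[
\text{the rows } x_s<i\le x_s+a_s\quad\text{and the columns } y_s<j\le y_s+b_s.
\]
All cells directly to the left of this box, and all cells directly above it, belong to $W$. We have $\sum_sA_s=2\Delta$ and $A_s\le a_sb_s$. Moreover $A_s=|f(x_s+a_s)-f(x_s)|$, and row $x_s+1$ of $\lambda\cup\mu$ has length $y_s+b_s$. Lemma~\ref{lem:local} therefore gives
\begin{equation}\label{eq:block}
A_s\le C(x_s+a_s)-R(y_s+b_s)\le t.
\end{equation}

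\begin{proposition}\label{prop:energy}
Let $\varphi$ be a continuous, piecewise smooth function on $[0,\infty)$ with $\varphi(0)=0$ whose graph passes through or above the points \eqref{eq:points}. If $E=\int_0^\infty\varphi'(z)^2dz$ is finite, then
\[
D(n,t)\le\sqrt{nE/2}+E/2.
\]
\end{proposition}

\begin{proof}
For each block choose positive integers $a_s'\le a_s$ and $b_s'\le b_s$ with $a_s'b_s'\ge A_s$ and with $a_s'+b_s'$ minimal. Then $(a_s'-1)b_s'<A_s$ and $a_s'(b_s'-1)<A_s$. It follows that $a_s',b_s'\le A_s\le t$ and that $a_s'b_s'\le2A_s$. Let $\Psi(z)$ be the sum of the $b_s'$ over all $s$ with $a_s'/b_s'>z$. Then
\[
2\Delta\le\sum_s\min(a_s'b_s',t)\le\sum_sb_s'\,\varphi(a_s'/b_s')=\int_0^\infty\varphi'\Psi.
\]
For $r<s$, the rows of $B_r$ and the columns of $B_s$ meet in an $a_r\times b_s$ rectangle inside $W$, and these rectangles are disjoint. Hence
\begin{align*}
\int_0^\infty\Psi^2=\sum_{r,s}\min(a_r'b_s',a_s'b_r')
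&\le\sum_sa_s'b_s'+2\sum_{r<s}a_rb_s\\
&\le4\Delta+2(n-\Delta).
\end{align*}
The Cauchy-Schwarz inequality yields $\Delta^2\le E(n+\Delta)/2$. To finish, note that for nonnegative numbers
\begin{equation}\label{eq:quadratic}
z^2\le\alpha+\beta z\quad\text{implies}\quad z\le\sqrt\alpha+\beta. \qedhere
\end{equation}
\end{proof}

The choice $\varphi=\varphi_t$ proves the upper bound in Theorem~\ref{thm:fixed}. Another choice gives a bound in closed form.

\begin{corollary}\label{cor:logt}
For all $n$ and $t$, we have $D(n,t)\le\frac12\sqrt{nt(2+\ln t)}+\frac t4(2+\ln t)$.
\end{corollary}

\begin{proof}
Take $\varphi(z)=\min(tz,\sqrt{tz},t)$. Then $b\varphi(a/b)=\min(ta,\sqrt{tab},tb)\ge\min(ab,t)$, and $E=t+\int_{1/t}^t\frac{t}{4z}\,dz=t+\frac t2\ln t$.
\end{proof}

\subsection{Construction}

The next proposition is behind the lower bounds in Theorems~\ref{thm:fixed} and~\ref{thm:main}. Informally, it produces $2m_r$ blocks of dimensions $a_r\times b_r$ for every $r$, all from the same $t$ transpositions.

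\begin{proposition}\label{prop:construction}
Let $q\ge2$ be even and let $1\le t\le q^2$. Let $(a_r,b_r,m_r)$ be a finite nonempty list of triples of positive integers with $a_rb_r\le q^2$, and put $M_r=m_r+21q$. Then there are $\pi,\tau\in S_N$, differing by $t$ disjoint adjacent transpositions, such that
\[
\Delta\ge\sum_rm_r\min(a_rb_r,t)
\qquad\text{and}\qquad
N\le2\sum_{r,r'}M_rM_{r'}\min(a_rb_{r'},a_{r'}b_r).
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Only the lower bound remains. Let the corners of $\varphi_t$ be at $z_r=a_r/b_r$, where $a_r,b_r\le t$ and $b_r\varphi_t(z_r)=\min(a_rb_r,t)$. Let $\theta_r>0$ be the drop in slope at $z_r$. Then $\varphi_t(z)=\sum_r\theta_r\min(z,z_r)$, and so
\[
E_t=\sum_{r,r'}\theta_r\theta_{r'}\min(z_r,z_{r'})=\sum_r\theta_r\varphi_t(z_r).
\]
Put $\kappa=\sqrt{n/(2E_t)}$, $q=2t$ and $m_r=\lfloor\kappa\theta_r/b_r\rfloor-21q$, which is positive for large $n$. Proposition~\ref{prop:construction} gives $N\le2\kappa^2E_t=n$ and $\Delta\ge\kappa E_t-O_t(1)=\sqrt{nE_t/2}-O_t(1)$. Append $n-N$ fixed points.
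\end{proof}

The rest of this section proves Proposition~\ref{prop:construction}.

\medskip
\noindent{\bf Permutations from a grid.}
Take a rectangular piece of the square grid, with edges directed to the right and upwards. Its lower left corner is the {\em source}, its upper right corner is the {\em sink}, and a {\em route} is a directed path from the source to the sink. A {\em flow} is an integer function on the edges, of either sign, which is conserved at all vertices other than these two. Its {\em value} is the net outflow from the source. The nonnegative flows of value $k$ are exactly the sums of $k$ routes. A {\em tension} is a function $u(e)=\psi(\text{head of }e)-\psi(\text{tail of }e)$, where the {\em potential} $\psi$ is an integer function on the vertices. Its value is $\psi(\text{sink})-\psi(\text{source})$. If $I$ is a flow of value $k$ and $u$ is a tension of value $\ell$, then summation by parts gives
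\begin{equation}\label{eq:parts}
\sum_eI(e)u(e)=k\ell.
\end{equation}

Fix a small $\delta>0$. Represent the edge with midpoint $(x,y)$ by the point $(x-\delta y,\,y+\delta x)$ if it is horizontal, and by $(x+\delta y,\,y-\delta x)$ if it is vertical. Then $e$ precedes $e'$ on some route if and only if the point of $e$ is smaller than that of $e'$ in both coordinates. This is immediate when the midpoints differ in both coordinates. If they share an integer coordinate, the edges are collinear and the two points form an increasing pair. If they share a half-integer coordinate, no route contains both edges and the two points form a decreasing pair.

Now let every edge $e$ carry a permutation, possibly empty, of shape $\nu^e$. Replace the point of $e$ by a tiny copy of the plot of that permutation. The resulting point set is order-isomorphic to the plot of a permutation $\pi$, which we call the {\em assembled} permutation. A chain of $\pi$ is obtained by choosing a route and one chain on each of its edges. Thus Greene's theorem gives
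\begin{equation}\label{eq:maxflow}
c_k(\lambda(\pi))=\max_J\sum_ec_{J(e)}(\nu^e),
\end{equation}
where $J$ ranges over the nonnegative flows of value $k$.

Say that a pair $(k,\ell)$ of nonnegative integers is {\em on the border} of $\nu$ if $\nu_{k+1}\le\ell\le\nu_k$, where $\nu_0=\infty$. Equivalently, $c_j(\nu)-j\ell$ attains its maximum at $j=k$.

\begin{lemma}\label{lem:certificate}
Let $I$ be a flow of value $k$ and $u$ a tension of value $\ell$, such that $(I(e),u(e))$ is on the border of $\nu^e$ for every edge $e$. Then $(k,\ell)$ is on the border of $\lambda(\pi)$, and $c_k(\lambda(\pi))=\sum_ec_{I(e)}(\nu^e)$.
\end{lemma}

\begin{proof}
For a nonnegative flow $J$ of value $j$ and every edge $e$,
\[
c_{J(e)}(\nu^e)-J(e)u(e)\le c_{I(e)}(\nu^e)-I(e)u(e).
\]
Sum over $e$ and use \eqref{eq:parts} and \eqref{eq:maxflow}. For every $j\ge0$ we get
\[
c_j(\lambda(\pi))-j\ell\le\sum_ec_{I(e)}(\nu^e)-k\ell\le c_k(\lambda(\pi))-k\ell,
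\]
and both claims follow.
\end{proof}

We will choose the flows and tensions first and fit the diagrams to them afterwards. Write $(k,\ell)\preceq(k',\ell')$ if $k\le k'$ and $\ell\ge\ell'$. Any finite set $\Sigma$ of pairs of nonnegative integers that is totally ordered by $\preceq$ lies on the border of a single diagram, namely the one with rows
\begin{equation}\label{eq:fit}
\nu_i=\max\bigl(\{0\}\cup\{\ell:\ (k,\ell)\in\Sigma,\ k\ge i\}\bigr).
\end{equation}

\medskip
\noindent{\bf The ladder.}
From now on the grid has vertex set $\{-2,\dots,q+3\}\times\{0,\dots,2q+1\}$. The edges on its four sides are {\em outer}. The $q^2$ edges from $(x,2j-1)$ to $(x,2j)$ with $1\le x,j\le q$ are {\em rungs}. All remaining edges are {\em inner}. Rows $2j-1$ and $2j$ of the grid form the $j$-th {\em band}.

We define two vertex-disjoint undirected paths $P_0$ and $P_1$, the {\em rails}; see Figure~\ref{fig:ladder}. The rail $P_0$ starts at $(0,0)$ and steps up to row $1$, and $P_1$ starts at $(1,2)$. They run along the two rows of each band, to the right in odd bands and to the left in even bands. At the end of band $j<q$, the rail in row $2j$ climbs to row $2j+1$ and the rail in row $2j-1$ climbs to row $2j+2$. They do so in columns $q+1$ and $q+2$ respectively if $j$ is odd, and in columns $0$ and $-1$ respectively if $j$ is even. In band $q$ both continue to the left side of the grid and end there. The rails consist of inner edges. Every rung joins the two rails, and both rails meet the rungs in the same order $e_1,\dots,e_{q^2}$.

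\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[gray!35] (-2,0) grid (7,9);
\draw (-2,0) rectangle (7,9);
\draw[very thick] (0,0)--(0,1)--(6,1)--(6,4)--(0,4)--(0,5)--(6,5)--(6,8)--(-2,8);
\draw[very thick,dashed] (1,2)--(5,2)--(5,3)--(-1,3)--(-1,6)--(5,6)--(5,7)--(-2,7);
\foreach \x in {1,2,3,4} {\foreach \y in {1,3,5,7} {\draw[double,thick] (\x,\y)--(\x,\y+1);}}
\fill (-2,0) circle (4pt) node[left] {source};
\fill (7,9) circle (4pt) node[right] {sink};
\node[below] at (0,0) {$(0,0)$};
\node[left] at (-2,8) {$P_0$};
\node[left] at (-2,7) {$P_1$};
\end{tikzpicture}
\caption{The two rails and the rungs (doubled) for $q=4$.}
\label{fig:ladder}
\end{figure}

A {\em move} is a pair consisting of a flow and a tension. The next lemma connects the first $ab$ rungs as $b$ groups in series, each made of $a$ rungs in parallel.

\begin{lemma}\label{lem:switch}
Let $a,b\ge1$ and $ab\le q^2$. There are a {\em forward move} $(g,h)$ and a {\em backward move} $(\bar g,\bar h)$, whose flows have value $a$ and whose tensions have value $b$, with the following properties.
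\begin{enumerate}
\item[(i)] On outer edges, $g,h,\bar g,\bar h\ge0$. On all other edges, $\bar g=-g$ and $\bar h=-h$.
\item[(ii)] On the rungs $e_1,\dots,e_{ab}$ we have $g=h\in\{1,-1\}$. On the other rungs, $g=h=0$.
\item[(iii)] On inner edges, $|g|\le a$, $|h|\le b$ and $gh=0$. On inner edges that are not on a rail, $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $e_1,\dots,e_{ab}$ into $b$ consecutive groups of $a$ rungs, numbered $1,\dots,b$, and regard groups $0$ and $b+1$ as empty. For $0\le j\le b$ let $V_j$ be the shortest subpath of $P_{j\bmod2}$ that meets all rungs of groups $j$ and $j+1$. Prolong $V_0$ backwards to $(0,0)$, and prolong $V_b$ forwards to the last vertex $v$ of its rail. The paths $V_0,\dots,V_b$ are vertex-disjoint, and each rung of group $j$ joins $V_{j-1}$ to $V_j$.

For $1\le i\le a$ consider the following walk. It goes from the source along the bottom side to $(0,0)$. It then moves inside $V_0,V_1,\dots,V_b$ in turn, crossing from $V_{j-1}$ to $V_j$ by the $i$-th rung of group $j$, until it reaches $v$. Finally it follows the left and top sides to the sink. Let $g(e)$ be the number of these walks that traverse $e$ in its direction, minus the number that traverse it against its direction. Then $g$ is a flow of value $a$ with $|g|\le a$.

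Let $h$ be the tension of the potential that equals $j$ on $V_j$, equals $0$ on the bottom and right sides except at the sink, and equals $b$ at all other vertices. Its value is $b$, and $|h|\le b$.

A rung of group $j$ is crossed by exactly one walk, which passes from potential $j-1$ to potential $j$. A rung in no group is not crossed, and both its ends have potential $b$. This proves (ii). An inner edge with $g\ne0$ lies in some $V_j$, so it is on a rail and has $h=0$. This proves (iii).

On outer edges we have $0\le g\le a$. There $h$ vanishes, except on the first edge of the left side and the last edge of the right side, where it equals $b$. The indicator $\chi$ of the outer edges is a flow of value $2$, and the indicator $\chi'$ of the four edges at the source and the sink is a tension of value $2$. So $\bar g=a\chi-g$ and $\bar h=b\chi'-h$ have values $a$ and $b$ and satisfy (i).
\end{proof}

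We need two more kinds of moves, both nonnegative on all edges.

Let $F$ be the sum of $2q+4$ routes: for each of the rows $1,\dots,2q$ and each of the columns $-1,0,q+1,q+2$, take the route that contains that entire row or column. Then $F=0$ on the rungs and $F=1$ on the rails. Let $U$ be the tension of the potential that equals $2x+y-1$ at the heads of rungs and $2x+y$ at all other vertices $(x,y)$. Then $U=0$ on the rungs and $U\ge1$ on all other edges, and $U$ has value $4q+11$. The {\em reset move} for $(a,b)$ is $(aF,bU)$. By Lemma~\ref{lem:switch}(iii),
\begin{equation}\label{eq:dominate}
|g|\le aF\quad\text{and}\quad|h|\le bU\qquad\text{on inner edges.}
\end{equation}

The flow of the {\em end move} is the sum of the $q$ routes that contain one of the columns $1,\dots,q$ entirely, and its tension comes from the potential $\lfloor y/2\rfloor$. Both have value $q$ and equal $1$ on every rung.

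\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Order the triples so that $a_r/b_r$ is nondecreasing. {\em Phase} $r$ consists of the following moves for $(a_r,b_r)$: a reset move, then $m_r$ repetitions of a forward move followed by a backward move, and then another reset move. Form a sequence of moves by listing an end move, all the phases in order, and a second end move. Let $I_s$ be the sum of the flows of the first $s$ moves, and let $u_s$ be the sum of the tensions of the {\em remaining} moves. Denote their values by $k_s$ and $\ell_s$. The {\em state} of an edge $e$ at time $s\ge0$ is $(I_s(e),u_s(e))$.

We claim that if $e$ is not a rung, then its states are totally ordered by $\preceq$, with the initial state least and the final state greatest. For an outer edge this holds because all moves are nonnegative on it. Let $e$ be inner, and let $(I,u)$ be its state at the start of a phase with parameters $(a,b)$. A backward move undoes the preceding forward move on $e$. So the only states of $e$ during the phase are
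\[
(I,u),\quad(I+aF,\,u-bU),\quad(I+aF+g,\,u-bU-h),\quad(I+2aF,\,u-2bU),
\]
where $F,U,g,h$ are evaluated at $e$, and the phase ends in the last of them. By \eqref{eq:dominate} the two middle states lie between the first and the last. They are comparable with each other because $gh=0$. The end moves are nonnegative, so the claim follows.

The initial state has first coordinate $0$ and the final state has second coordinate $0$. Hence all states of such an edge $e$ are pairs of nonnegative integers. By \eqref{eq:fit} they lie on the border of one diagram $\nu^e$. Place a permutation of shape $\nu^e$ on $e$.

Next consider a rung. It starts in state $(0,2)$ and finishes in state $(2,0)$. At all other times it is in state $(1,1)$, with one exception: immediately after a forward move of phase $r$, each of the first $a_rb_r$ rungs is in state $(2,0)$ or $(0,2)$. These three states lie on the border of the diagram with one row of length two, and also on the border of the diagram with two rows of length one. These are the shapes of the permutations $12$ and $21$.

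Assemble $\pi$ by placing $12$ on every rung. Assemble $\tau$ by placing $21$ on $e_1,\dots,e_t$ and $12$ on the other rungs. The two points on a rung are consecutive both in position and in value, so $\pi$ and $\tau$ differ by $t$ disjoint adjacent transpositions, and $d(\pi,\tau)=t$.

Lemma~\ref{lem:certificate} applies to both permutations at every time $s$. The difference $c_i(\lambda(12))-c_i(\lambda(21))$ is $1$ for $i=1$ and $0$ otherwise, so
\[
f(k_s)=\#\{p\le t:\ I_s(e_p)=1\}.
\]
Each forward or backward move of phase $r$ changes this number by $\min(a_rb_r,t)$. The sequence $k_s$ is increasing and $2\Delta$ is the total variation of $f$. This proves the lower bound on $\Delta$.

It remains to bound $N=|\lambda|$. Let $\alpha_s$ and $\beta_s$ be the values of the flow and the tension of move $s$. All pairs $(k_s,\ell_s)$ are on the border of $\lambda$. So the $\alpha_s$ rows with $k_{s-1}<i\le k_s$ have length at most $\ell_{s-1}=\sum_{s'\ge s}\beta_{s'}$, and the rows after the last $k_s$ are empty. Thus
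\[
N\le\sum_{s\le s'}\alpha_s\beta_{s'}.
\]
Count the two end moves as parts of the first and the last phase. Give weight $w_s=1$ to forward and backward moves, weight $4q+11$ to reset moves, and weight $q$ to end moves. Then $\alpha_s\le w_sa_r$ and $\beta_s\le w_sb_r$ for a move in phase $r$. The reset and end moves of a phase have total weight at most $10q+22\le21q$. So phase $r$ has total weight at most $2M_r$, and within this phase
\[
\sum_{s\le s'}w_sw_{s'}\le\tfrac12\left((2m_r+21q)^2+2m_r+(21q)^2\right)\le2M_r^2.
\]
Consequently
\[
N\le2\sum_rM_r^2a_rb_r+4\sum_{r<r'}M_rM_{r'}a_rb_{r'}.
\]
This is the stated bound, since $a_rb_{r'}\le a_{r'}b_r$ for $r<r'$.
\end{proof}

\section{Bounds on the Lipschitz Constant for General $t$}
\label{sec:general}

We now let $t$ grow with $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that for all $n\ge3$ and $1\le t\le n$,
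\[
\left|\,D(n,t)-\tfrac12\sqrt{nt\,\ln\min(t,n/t)}\,\right|\le C_0\sqrt{nt}.
\]
\end{theorem}

\subsection{A Construction with Many Scales}

When $n$ is somewhat larger than $t^2$, a single ladder suffices.

\begin{lemma}\label{lem:scales}
If $t$ is sufficiently large and $n\ge t^2\ln^3t$, then
\[
D(n,t)\ge\tfrac12\sqrt{nt\ln t}-O(\sqrt{nt}).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=(\ln t)^{-1/2}$, and let $q$ be the least even integer with $q\ge\sqrt t$. For each integer $r$ with $\exp(\varepsilon|r|)\le\varepsilon\sqrt t$ put
\[
a_r=\lfloor\sqrt t\exp(\varepsilon r)\rfloor,\qquad b_r=\lfloor\sqrt t\exp(-\varepsilon r)\rfloor.
\]
The numbers being rounded are at least $1/\varepsilon$, so $(1-\varepsilon)^2t\le a_rb_r\le t$. The number of indices $r$ is
\[
K=\varepsilon^{-1}(\ln t+2\ln\varepsilon)+O(1)=(1+O(\varepsilon))\,\varepsilon^{-3}.
\]
Also $\min(a_rb_{r'},a_{r'}b_r)\le t\exp(-\varepsilon|r-r'|)$, and therefore
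\[
\sum_{r,r'}\min(a_rb_{r'},a_{r'}b_r)\le Kt(1+2/\varepsilon).
\]
Set
\[
M=\sqrt{\frac{n}{2Kt(1+2/\varepsilon)}}=(1+O(\varepsilon))\,\frac{\varepsilon^2}{2}\sqrt{\frac nt}.
\]
The hypothesis says that $\sqrt{n/t}\ge\varepsilon^{-3}\sqrt t$, so $q=O(\varepsilon M)$. Apply Proposition~\ref{prop:construction} with $m_r=\lfloor M\rfloor-21q=(1-O(\varepsilon))M$ for every $r$. It gives $N\le n$ and
\[
\Delta\ge(1-O(\varepsilon))\,KMt=(1-O(\varepsilon))\frac{\sqrt{nt}}{2\varepsilon}.
\]
Appending $n-N$ fixed points completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $w=\min(t,n/t)$. We may assume that $w$ exceeds a large constant, since otherwise the bound is trivial for a suitable $C_0$. Put
\[
t_0=\left\lfloor\frac{w}{2\ln^3w}\right\rfloor,\qquad
p=\left\lfloor\frac t{t_0}\right\rfloor,\qquad
n_0=\left\lfloor\frac{n-2t_0}{p}\right\rfloor.
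\]
Then $n_0\ge(n-2t_0)t_0/t-1\ge wt_0/2\ge t_0^2\ln^3t_0$. Take the pair that Lemma~\ref{lem:scales} constructs for $(n_0,t_0)$, and form the direct sum of $p$ copies of each of its two permutations. The new pair has length $pn_0\le n-2t_0$ and distance $pt_0$. By \eqref{eq:sum} it satisfies
\[
\Delta\ge\sqrt{pn_0\cdot pt_0}\,\left(\tfrac12\sqrt{\ln t_0}-O(1)\right).
\]
Here $pt_0\ge t(1-\ln^{-3}w)$, $pn_0\ge n-3t\ge n(1-3/w)$, and $\sqrt{\ln t_0}=\sqrt{\ln w}-O(1)$. So $\Delta\ge\frac12\sqrt{nt\ln w}-O(\sqrt{nt})$.

To make the distance exactly $t$, append $t-pt_0<t_0$ summands $12$ to one permutation and as many summands $21$ to the other. By \eqref{eq:sum} this changes $\Delta$ by at most $t_0\le\sqrt{nt}$. Then append fixed points until the length is $n$.
\end{proof}

\subsection{Upper Bounds}
\label{sec:upper}

For $t>\sqrt n$, Corollary~\ref{cor:logt} is not enough, and we must show that the blocks cannot have size close to $t$ at all scales. We charge the blocks to the cells of the four diagrams in Lemma~\ref{lem:local}. It turns out that an average cell is charged on only about $\ln(n/t)$ scales.

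\begin{proposition}\label{prop:lognt}
Let $t\le n$ and $G=t\,(1+\ln(4n/t))$. Then
\[
D(n,t)\le\tfrac12\sqrt{nG}+2G.
\]
\end{proposition}

\begin{proof}
We keep the notation for blocks from Section~\ref{sec:fixed}. Let $\mathcal N$ be the multiset of the cells of $\nu^1,\dots,\nu^4$, so that $|\mathcal N|\le t$. Let $T_s$ be the number of $(i,j)\in\mathcal N$ with $i\le x_s$ and $j\le y_s$. Since $C(x_s)-R(y_s)\le T_s$, inequality \eqref{eq:block} gives
\[
A_s\le T_s+\bigl[C(x_s+a_s)-C(x_s)\bigr]+\bigl[R(y_s)-R(y_s+b_s)\bigr].
\]
The two brackets count the members of $\mathcal N$ in the rows of $B_s$ and in the columns of $B_s$. Each of them is nonnegative and sums over $s$ to at most $t$. Hence
\[
2\Delta-2t\le\sum_s\min(A_s,T_s)\le\sum_s\sqrt{A_sT_s}.
\]
From $A_s\le a_sb_s$ we get $A_s\le(a_sy_s+A_s)\,b_s/(y_s+b_s)$. So by Cauchy-Schwarz,
\begin{equation}\label{eq:cs}
2\Delta-2t\le\Bigl(\sum_s(a_sy_s+A_s)\Bigr)^{1/2}\Bigl(\sum_s\frac{T_sb_s}{y_s+b_s}\Bigr)^{1/2}.
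\end{equation}
The $a_sy_s$ cells to the left of the box of $B_s$ lie in $W$, so the first sum is at most $|W|+2\Delta=n+\Delta$.

For the second sum, note that $b_s/(y_s+b_s)$ is at most the sum of $1/v$ over the columns $v$ of $B_s$. Suppose that $(i,j)$ is counted by $T_s$ and that $v$ is such a column. Then $v>j$. Also $(i,v)$ lies above the box of $B_s$, so it is in $W$ and $v\le\lambda_i$. Different blocks have different columns, and therefore
\[
\sum_s\frac{T_sb_s}{y_s+b_s}
\le\sum_{(i,j)\in\mathcal N}\ \sum_{j<v\le\lambda_i}\frac1v
\le\sum_{\substack{(i,j)\in\mathcal N\\ j\le\lambda_i}}\ln\frac{\lambda_i}{j}.
\]
For $z\ge1$, a diagram has at most $\sum_i\lambda_i/z=n/z$ cells $(i,j)$ with $\lambda_i/j\ge z$. So $\mathcal N$ has at most $\min(t,4n/z)$ such members, and the last sum is at most
\[
\int_1^\infty\min(t,4n/z)\,\frac{dz}{z}=G.
\]

We may assume that $\Delta>t$, since $t\le G$. Then \eqref{eq:cs} gives $(\Delta-t)^2\le\frac14(n+t)G+\frac14G(\Delta-t)$, and by \eqref{eq:quadratic},
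\[
\Delta\le t+\tfrac12\sqrt{(n+t)G}+\tfrac14G\le\tfrac12\sqrt{nG}+2G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $t\le\sqrt n$, use Corollary~\ref{cor:logt} together with $t(2+\ln t)=O(t^{3/2})=O(\sqrt{nt})$. If $\sqrt n<t\le n$, use Proposition~\ref{prop:lognt} together with $G=t\ln(n/t)+O(t)=O(\sqrt{nt})$.
\end{proof}

\subsection{Permutations at Larger Distance}

For $t\ge n$ the natural quantity to estimate is the number $n-\Delta$ of cells that the two diagrams share.

\begin{theorem}\label{thm:large}
For $1\le t\le\binom n2$,
\[
\frac{n^2}{4(n+2t)}\le n-D(n,t)\le\left\lceil\frac{n^2}{2t}\right\rceil.
\]
\end{theorem}

\begin{proof}
Let $d(\pi,\tau)=t$. By Tur\'an's theorem, a graph with $n$ vertices and $t$ edges has an independent set of size at least $n^2/(n+2t)$. So there is a set $S$ of at least this many positions that contains no discordant pair. Let $\nu$ be the common shape of $\pi$ and $\tau$ on $S$. Take a largest union of $i-1$ chains of $\pi$, remove its elements in $S$, and add a largest union of $2i-1$ chains inside $S$. Greene's theorem gives
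\[
c_{i-1}(\lambda)-c_{i-1}(\nu)+c_{2i-1}(\nu)\le c_{3i-2}(\lambda)\le c_{i-1}(\lambda)+(2i-1)\lambda_i.
\]
Hence $i\nu_{2i-1}\le(2i-1)\lambda_i$, and so $\lambda_i\ge\nu_{2i-1}/2$. The same holds for $\mu_i$. Thus $|\lambda\cap\mu|\ge\frac12\sum_i\nu_{2i-1}\ge|S|/4$, which is the first inequality.

For the second, let $\pi$ be the identity and let $k=\lfloor2t/n\rfloor+1$. Start with a permutation in $S_n$ that is a direct sum of $\lceil n/k\rceil$ decreasing permutations of length at most $k$. It has at most $n(k-1)/2\le t$ inversions. Repeatedly swap two consecutive values that appear in increasing order, until there are exactly $t$ inversions, and call the result $\tau$. These swaps create no new chains, so $n-\Delta=\mu_1\le\lceil n/k\rceil\le\lceil n^2/(2t)\rceil$.
\end{proof}

In particular, for $7/8\le\alpha\le1-1/n$, the least $t$ with $D(n,t)\ge\alpha n$ is $\Theta(n/(1-\alpha))$.

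\section{Conclusions}
\label{sec:conclusions}

Theorems~\ref{thm:fixed} and~\ref{thm:main} together determine $D(n,t)$ up to a factor $1+o(1)$ whenever $t=o(n)$. We end with three questions that they leave open.

\medskip
{\bf Linear distance.} For a constant $c>0$, our results give estimates for $D(n,\lfloor cn\rfloor)/n$ but not its asymptotic value. What is this value as a function of $c$? A related problem is to close the constant-factor gap in Theorem~\ref{thm:large}.

\medskip
{\bf The second term.} Corollary~\ref{cor:logt} and Proposition~\ref{prop:lognt} exceed the main term of Theorem~\ref{thm:main} by only $o(\sqrt{nt})$ in their respective ranges, provided that $\min(t,n/t)\to\infty$. What is the true order of the error?

\medskip
{\bf Other metrics.} If $\pi$ and $\tau$ differ by $t$ arbitrary transpositions, they agree outside a set $Z$ of at most $2t$ positions. The proof of Lemma~\ref{lem:local} then applies with $X=Y=\emptyset$ and yields four diagrams of total size at most $4t$. So Corollary~\ref{cor:logt} and Proposition~\ref{prop:lognt} hold for this metric with $4t$ in place of $t$. The constructions for Theorem~\ref{thm:main} use disjoint transpositions and apply without change. Hence the largest possible $\Delta$ is again of order $\sqrt{nt\ln\min(t,n/t)}$ once $\min(t,n/t)$ is large. We do not know the leading constant for this metric.

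\end{document}
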